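\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On the Length of Optimal Locally Repairable Codes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The upper bound of Cai, Miao, Schwartz, and Tang on the length of optimal codes with $(r,\delta)$-locality is revisited. A short proof is given, which keeps the constants and the whole range of parameters. It consists of a pigeonhole argument, an exchange argument, and the Hamming bound for a punctured code. No linear algebra is used, so the bound extends to nonlinear codes. A short proof is also given for the distance of the matching codes of super-linear length.
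\end{abstract}

\section{Introduction}

A distributed storage system loses disks routinely, and should be able to rebuild them without reading much of the remaining data. Locally repairable codes \cite{GHSY,PKLK} are designed for this task. In a code with $(r,\delta)$-locality, each symbol belongs to a set of at most $r+\delta-1$ symbols within which $\delta-1$ erasures can be corrected. Such codes obey a Singleton-type bound, and those meeting it are called optimal. Since small alphabets are preferable, one would like to know how long an optimal code over $q$ symbols can be.

One line of work gives upper bounds. Guruswami, Xing, and Yuan \cite{GXY} treated $\delta=2$ by finding disjoint repair sets and applying the Hamming bound to an auxiliary code. Cai, Miao, Schwartz, and Tang \cite[Theorem 3]{CMST} carried out this plan for every $\delta$, extending a structure theorem of Song \emph{et al.} \cite{SDYL} on the way. Their proof uses six lemmas on the overlaps and ranks of repair sets to obtain a partition. It then shows that the local codes are MDS, and transforms the parity-check matrix twice. The analysis of overlaps was refined in \cite{CFMST}, and sharper length bounds were obtained in \cite{CFCXFC} with disjointness as an assumption. Recently, Zhou and Cao \cite{ZC} bounded the length of every optimal linear code of distance $d>2\delta$, using a rank formula, the MDS property of the local codes, and block elimination in a parity-check matrix. Their bound needs no divisibility assumption, but it does not imply the bound of \cite{CMST} (see Remark \ref{rem_ZC}).

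A second line of work gives long codes. Lengths super-linear in $q$ were reached for $\delta=2$ and $d\geq5$ in \cite{GXY,XY}. For general $\delta$ they were reached in \cite[Theorem 4]{CMST}, where the distance is established by a double induction on determinants. Related codes were later analyzed through Vandermonde parity-check matrices \cite{KWG} and through polynomial interpolation \cite{CS}.

The purpose of this paper is to prove the length bound \cite[Theorem 3]{CMST} in full, by counting alone. We keep the plan of \cite{GXY,CMST} and replace both of its steps. For the partition, we order the repair sets so that the numbers of new coordinates they contribute are lexicographically least. The pigeonhole principle controls the first $\lceil k/r\rceil$ sets, and the choice of order controls all the others. For the auxiliary code, we delete $\delta-1$ coordinates from each repair set. Ranks, parity-check matrices, the MDS property, and the reduction to $\delta=2$ are not needed, and the proof applies to nonlinear codes over any alphabet. Remarks \ref{rem_credit} and \ref{rem_ZC} identify the ingredients that have linear counterparts in earlier work. We also prove \cite[Theorem 4]{CMST} by counting the roots of one polynomial, so that both halves of the order-optimality result of \cite{CMST} are covered.

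Section \ref{sec_pre} fixes the definitions. Section \ref{sec_bound} proves the length bound, and Section \ref{sec_cons} treats the construction. Section \ref{sec_end} contains closing remarks.

\section{Preliminaries}\label{sec_pre}

Write $[n]=\{1,\dots,n\}$. An $(n,k,d)_q$ code is a set of $q^k$ words of length $n$ over an alphabet of size $q\geq2$, with minimum Hamming distance $d$, where $k$ is a positive integer. It need not be linear. We fix integers $r\geq1$ and $\delta\geq2$, and put
\[L=r+\delta-1.\]

\begin{definition}[\cite{PKLK}]
A set $R\subseteq[n]$ is a \emph{repair set} of a code if $|R|\leq L$ and any two codewords that differ on $R$ differ in at least $\delta$ coordinates of $R$. The code has \emph{all symbol $(r,\delta)$-locality} if its repair sets cover $[n]$.
\end{definition}

\begin{lemma}[\cite{PKLK}]\label{lem_singleton}
Every linear $(n,k,d)_q$ code with all symbol $(r,\delta)$-locality satisfies
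\begin{equation}\label{eq_singleton}
d\leq n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\end{equation}
\end{lemma}

A code, linear or not, is called \emph{optimal} if it has all symbol $(r,\delta)$-locality and equality holds in \eqref{eq_singleton}. Section \ref{sec_bound} uses this definition but not Lemma \ref{lem_singleton} itself. Its only other input is the Hamming bound, in the following form.

\begin{lemma}\label{lem_hamming}
If an $(N,k,d')_q$ code has $d'\geq2a+1$ for an integer $a\geq1$, then $N\leq\frac{a}{q-1}\,q^{(N-k)/a}$.
\end{lemma}
\begin{proof}
The spheres of radius $a$ around the codewords are disjoint, and $N\geq d'>a$. Hence
\[q^{N-k}\geq\binom Na(q-1)^a\geq\left(\frac{N(q-1)}{a}\right)^a.\qedhere\]
\end{proof}

\section{The Bound on the Length of Optimal Codes}\label{sec_bound}

In this section $\cC$ is an optimal $(n,k,d)_q$ code, and
\[s=\lceil k/r\rceil,\qquad b=sr-k,\qquad\text{so that }0\leq b<r<L.\]

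Take repair sets $R_1,\dots,R_m$ that cover $[n]$, none of which can be omitted. For any order of these sets, the \emph{blocks}
\[B_i=R_i\setminus(R_1\cup\dots\cup R_{i-1}),\qquad i\in[m],\]
are nonempty and partition $[n]$. Number the coordinates block by block. Call the last $\min\{\delta-1,|B_i|\}$ coordinates of $B_i$ \emph{checks}, and call the other coordinates \emph{free}. Thus every block has at least one check and at most $r$ free coordinates, and a block with a free coordinate has exactly $\delta-1$ checks.

\begin{lemma}\label{lem_first}
For every order of $R_1,\dots,R_m$, we have $m\geq s$ and $\sum_{i=1}^{s}(L-|B_i|)\leq b$.
\end{lemma}
\begin{proof}
The first coordinate in which two distinct codewords differ is free. Indeed, if it were a check of $B_i$, then on $R_i\subseteq B_1\cup\dots\cup B_i$ they would differ in at least one and at most $\delta-1$ coordinates.

Since $|\cC|=q^k$, there are therefore at least $k$ free coordinates. Let $p$ be the $k$th, and let $B_j$ be its block. By the pigeonhole principle, two distinct codewords agree on the first $k-1$ free coordinates, and hence on all coordinates before $p$. Thus
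\[p-1\leq n-d=k-1+(s-1)(\delta-1),\]
that is, at most $(s-1)(\delta-1)$ checks precede $p$.

The first $k$ free coordinates occupy at least $s$ blocks. So at least $s-1$ blocks before $B_j$ have a free coordinate, and these already supply $(s-1)(\delta-1)$ checks. Any further block before $B_j$ would supply another. Hence $j=s$, and $B_1,\dots,B_s$ contain $s(\delta-1)$ checks and at least $k$ free coordinates. Their total size is at least $k+s(\delta-1)=sL-b$.
\end{proof}

Applying the lemma to one well-chosen order gives the structure of the repair sets.

\begin{theorem}\label{thm_partition}
Let $\cC$ be an optimal $(n,k,d)_q$ code with $n=wL$ for an integer $w$, and suppose that
\begin{equation}\label{eq_cond}
s=1\qquad\text{or}\qquad s\geq2b+2.
\end{equation}
Then $[n]$ can be partitioned into $w$ repair sets of size $L$.
\end{theorem}
\begin{proof}
If $s=1$, distinct codewords agree in at most $n-d=k-1\leq r-1$ coordinates, so every $L$-subset of $[n]$ is a repair set.

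Let $s\geq2b+2$. Order $R_1,\dots,R_m$ so that $(|B_1|,\dots,|B_m|)$ is lexicographically least, and call a block \emph{full} if it has size $L$. By Lemma \ref{lem_first}, at most $b$ of the first $2b+2$ blocks are not full. Hence two consecutive ones, $B_i$ and $B_{i+1}$, are full.

Any two of $R_i,\dots,R_m$ together cover $2L$ coordinates outside $R_1\cup\dots\cup R_{i-1}$, since otherwise moving them to positions $i$ and $i+1$ would give a smaller sequence. So $B_i,\dots,B_m$ are all full. As $i<s$, Lemma \ref{lem_first} gives
\[0\leq(m-w)L=\sum_{j=1}^{m}(L-|B_j|)=\sum_{j=1}^{s}(L-|B_j|)\leq b<L.\]
Thus $m=w$ and every block is full, which means that $B_j=R_j$ for all $j$.
\end{proof}

We can now prove the length bound. For linear codes with $r\mid k$ or $u\geq2(r+1-v)$, the following statement is \cite[Theorem 3]{CMST}.

\begin{theorem}\label{thm_bound}
Let $\cC$ be an optimal $(n,k,d)_q$ code, linear or not, with $n=w(r+\delta-1)$ and $k=ur+v$ for integers $w$, $u$, and $0\leq v<r$. Suppose that $r\mid k$ or $u\geq2(r-v)+1$. If $t=\lfloor(d-1)/\delta\rfloor\geq2$, then
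\[
n\leq\begin{cases}
\dfrac{(t-1)(r+\delta-1)}{2r(q-1)}\,q^{\frac{2(w-u)r-2v}{t-1}},&\text{for odd }t,\\[3mm]
\dfrac{t(r+\delta-1)}{2r(q-1)}\,q^{\frac{2(w-u)r-2v}{t}},&\text{for even }t.
\end{cases}
\]
Moreover, $w-u=\lfloor(d-1+v)/(r+\delta-1)\rfloor$.
\end{theorem}
\begin{proof}
If $r\mid k$ then $b=0$, and otherwise $s=u+1$ and $b=r-v$. In both cases \eqref{eq_cond} holds. Take the partition of Theorem \ref{thm_partition} and delete $\delta-1$ coordinates from each part.

If two codewords differ in $x>0$ coordinates of a part, then $x\geq\delta$, so they differ in at least $x-\delta+1\geq x/\delta$ of its remaining coordinates. Summing over the parts, we see that the punctured code is a $(wr,k,d')_q$ code with
\[d'\geq\lceil d/\delta\rceil=t+1.\]
Lemma \ref{lem_hamming} with $a=\lfloor t/2\rfloor$ now gives
\begin{equation}\label{eq_main}
n=\frac Lr\cdot wr\leq\frac{aL}{r(q-1)}\,q^{(wr-k)/a}.
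\end{equation}
This is the stated bound, because $wr-k=(w-u)r-v$. Finally, equality in \eqref{eq_singleton} shows that $d-1+v$ equals $(w-u)L$ if $v>0$, and $(w-u)L+\delta-1$ if $v=0$. This gives the formula for $w-u$.
\end{proof}

\begin{remark}\label{rem_credit}
For linear codes, Lemma \ref{lem_first} is due to Song \emph{et al.} \cite[Lemma 8]{SDYL}, and a rank version of our count of checks appears in the proof of \cite[Theorem 6]{ZC}. Forbes and Yekhanin \cite{FY} earlier extended structure theorems to nonlinear codes for $\delta=2$. Theorem \ref{thm_partition} contains \cite[Theorem 1]{CMST}. The threshold $u\geq2(r-v)+1$ occurs in the nonexistence result \cite[Theorem 11]{SDYL}, and the idea of spending two repair sets on each unit of overlap is in \cite[Lemma 3]{CMST}. The lexicographic order takes the place of that lemma.
\end{remark}

\begin{remark}\label{rem_ZC}
For $n=wL$, equality in \eqref{eq_singleton} and the definition of $b$ give
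\begin{equation}\label{eq_excess}
d-\delta=(w-s)L+b,\qquad wr-k=(w-s)r+b.
\end{equation}
In Theorem \ref{thm_bound} we have $k\leq wr$, so $w\geq s$ and $wr-k\leq d-\delta$. Zhou and Cao \cite[Theorem 7]{ZC} prove $\sum_{j\leq a}\binom sj(q-1)^j\leq q^{d-\delta}$ for all optimal linear codes with $d>2\delta$. They too compare weights up to a factor of $\delta$, for a code extracted from the parity-check matrix. Their inequality has $s$ in place of the length $wr$, and $d-\delta$ in place of the redundancy $wr-k$. Relative to \eqref{eq_main}, it loses a factor of about $r$ when $a=1$ and $w=s$, and a power of $q$ when $w>s$.
\end{remark}

\begin{remark}
For odd $t$ we have $d'\geq2a+2$, so one more coordinate may be deleted before Lemma \ref{lem_hamming} is applied. This yields
\[n\leq\frac Lr\left(\frac{a}{q-1}\,q^{(wr-k-1)/a}+1\right).\]
For $\delta=2$, this inequality and \eqref{eq_main}, together with $wr-k\leq d-2$, give the bound of \cite{GXY} in the range of \cite[Corollary 1]{CMST}.
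\end{remark}

\section{Optimal Codes of Super-Linear Length}\label{sec_cons}

We turn to the codes of \cite{CMST}, which show that Theorem \ref{thm_bound} can have the correct order in $q$.

\subsection{The construction and its distance}

Let $q$ be a prime power, and let $n=wL$ and $k=wr-b$ with $0\leq b<r$. The parameter $b$ is written $r-v$ in \cite[Section IV]{CMST}. For these parameters \eqref{eq_singleton} reads $d\leq b+\delta$. We describe the code by its set of codewords rather than by an encoder.

\begin{construction}[\cite{CMST}]\label{cons}
Choose a $b$-subset $A\subseteq\F_q$ and $L$-subsets $S_1,\dots,S_w\subseteq\F_q\setminus A$, and put $g_i(x)=\prod_{\theta\in S_i}(x-\theta)$. The codewords are the vectors $(f_i(\theta))_{i\in[w],\,\theta\in S_i}$, where $f_1,\dots,f_w\in\F_q[x]$ have degree less than $r$ and satisfy
\begin{equation}\label{eq_global}
\sum_{i=1}^{w}\frac{f_i(\alpha)}{g_i(\alpha)}=0\qquad\text{for all }\alpha\in A.
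\end{equation}
\end{construction}

\begin{theorem}[{\cite[Theorem 4]{CMST}}]\label{thm_cons}
Let $\mu\geq1$ be an integer, and suppose that
\begin{equation}\label{eq_sparse}
\Bigl|S_i\cap\bigcup_{j\in J\setminus\{i\}}S_j\Bigr|<\delta\qquad\text{whenever }i\in J\subseteq[w]\text{ and }|J|\leq\mu.
\end{equation}
Then Construction \ref{cons} gives a linear $(wL,wr-b,d)_q$ code with all symbol $(r,\delta)$-locality and $d\geq\min\{b+\delta,(\mu+1)\delta\}$. In particular, the code is optimal if $b\leq\mu\delta$.
\end{theorem}
\begin{proof}
If $f_i\neq0$, then $E_i=\{\theta\in S_i:f_i(\theta)\neq0\}$ has at least $L-(r-1)=\delta$ elements. This proves locality, and shows that a codeword determines its polynomials. For arbitrary $f_1,\dots,f_{w-1}$, condition \eqref{eq_global} prescribes the values of $f_w$ at $b<r$ points. So the dimension is $wr-b$.

Take a nonzero codeword, and put $J=\{i:f_i\neq0\}$ and $E=\bigcup_{i\in J}E_i$. Its weight is $\sum_{i\in J}|E_i|$, which is at least $(\mu+1)\delta$ if $|J|>\mu$. Suppose that $|J|\leq\mu$. For $i\in J$, the poles of $f_i/g_i$ are simple and are exactly the points of $E_i$, and $\deg g_i-\deg f_i\geq\delta$. Hence
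\[P(x)=\Bigl(\sum_{i\in J}\frac{f_i(x)}{g_i(x)}\Bigr)\prod_{\theta\in E}(x-\theta)\]
is a polynomial of degree at most $|E|-\delta$. By \eqref{eq_sparse} and $|E_i|\geq\delta$, each summand has a pole that no other summand has, so $P\neq0$. By \eqref{eq_global}, $P$ vanishes on $A$. Thus $b\leq|E|-\delta$, and the weight is at least $|E|\geq b+\delta$. The last assertion follows from Lemma \ref{lem_singleton}.
\end{proof}

\begin{remark}
In \cite{CMST}, condition \eqref{eq_sparse} is written for subfamilies of exactly $\mu$ sets. This is equivalent in the range $\mu\leq w$ implicit there. The root count above is the classical argument for Goppa codes \cite[Ch.~12]{MS}. Cai and Schwartz \cite[Theorem 1]{CS} clear denominators in the same sum in order to correct erasures in a related code by interpolation. Working with the support of a single codeword removes the need for a decoding procedure.
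\end{remark}

\subsection{Codes of order-optimal length}

A greedy choice of the sets $S_i$ is enough to match Theorem \ref{thm_bound}.

\begin{corollary}
Fix $\delta\geq2$ and $r\geq\delta+2$, and let $q$ tend to infinity through prime powers. The largest length of an optimal $(n,k,2\delta+1)_q$ code with $L\mid n$ is $\Theta(q^\delta)$, and linear codes attain this order.
\end{corollary}
\begin{proof}
Take $|A|=b=\delta+1$. Let $S_1,\dots,S_w$ be a maximal family of $L$-subsets of $\F_q\setminus A$ in which any two members share fewer than $\delta$ points. Every $L$-subset of $\F_q\setminus A$ shares at least $\delta$ points with some member, so
\[w\geq\frac{\binom{q-b}{L}}{\binom L\delta\binom{q-b-\delta}{L-\delta}}=\frac{\binom{q-b}{\delta}}{\binom L\delta^2}=\Omega(q^\delta).\]
Theorem \ref{thm_cons} with $\mu=2$ gives an optimal linear code of length $wL$ and distance $2\delta+1$.

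Conversely, consider any optimal code with $n=wL$ and $d=2\delta+1$. Since $\delta+1<L$, equation \eqref{eq_excess} forces $s=w$ and $b=wr-k=\delta+1$. Either $w<2b+2$, so that $n$ is bounded, or Theorem \ref{thm_bound} applies with $t=2$ and gives $n\leq Lq^{\delta+1}/(r(q-1))$.
\end{proof}

\section{Concluding Remarks}\label{sec_end}

We derived the length bound of \cite{CMST} from the definition of locality and the Hamming bound, without assuming linearity. The distance of the matching construction followed from the degree of one polynomial. The condition on $k$ entered at a single point, where it provided two consecutive full blocks. We have not determined whether \eqref{eq_main} holds, with the same constant, when that condition is dropped.

\end{document}
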